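\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Card}{\operatorname{Card}}

\begin{document}
\title[Riesz bases in Fock spaces of several variables]
{Riesz bases of reproducing kernels in Fock spaces of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete interpolating sequences, Riesz bases, Fock spaces,
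plurisubharmonic weights, geometry of numbers}

\begin{abstract}
We study which Fock spaces on $\C^n$, $n\ge2$, have a Riesz basis of normalized
reproducing kernels. No space with a radial weight has one, however slowly or
irregularly the weight grows. The same is true for plurisubharmonic weights whose Levi
form exceeds the Fubini--Study form by a factor tending to infinity; this condition is
sharp and involves no upper bound. In the other direction, we construct Riesz bases for
every plurisubharmonic weight depending on $|z_1|,\dots,|z_n|$ for which the norms of the
monomials are uniformly log-convex along all lattice lines. No regularity is required.
For regular weights this condition is also necessary. It is of an arithmetic nature: in
an explicit family of spaces on $\C^2$, a basis exists exactly when the parameter is
badly approximable.
\end{abstract}

\maketitle

\section{Introduction and main results}

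A Riesz basis of reproducing kernels identifies a Hilbert space of entire functions with
a space of values on a discrete set. In one variable, the existence of such a basis in a
Fock space is governed by the size of the weight. Seip \cite{S} showed that the classical
Fock space has none, and this was extended to wide classes of weights in \cite{OS,MMO}.
Borichev and Lyubarskii \cite{BL} discovered that for regular radial weights there is a
transition at $(\log^+|z|)^2$: bases exist up to this growth and disappear beyond it.
Baranov, Dumont, Hartmann and Kellay \cite{BDHK} described all the bases at the
transition. For further results on existence and description see
\cite{BMS,BBB,IY1,IY2,KO}.

The main tool for small weights is the generating function of the sequence. It has no
counterpart in $\C^n$, $n\ge2$, where entire functions have no isolated zeros, and much
less is known there. Answering a question of Lindholm \cite{L}, Gr\"ochenig, Haimi,
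Ortega-Cerd\`a and Romero \cite{GHOR} proved that there are no Riesz bases of kernels when
$\ddb\varphi\asymp\ddb|z|^2$. For Paley--Wiener spaces there are positive results for
symmetric polytopes \cite{DL} and recent negative results for balls and triangles
\cite{OC}. For small Fock spaces in several variables we know of no earlier result beyond
what follows by taking tensor products.

In this paper we settle the existence problem in dimension $n\ge 2$ for all radial weights
and for regular multi-radial weights. We also prove both halves of the
Borichev--Lyubarskii transition in several variables without regularity assumptions. The
picture differs from the planar one in two ways: rotational symmetry is always an
obstruction, and Diophantine properties of the weight come into play.

\subsection{Definition of the spaces}
For a positive measure $\mu$ on $\C^n$ put
\[
 \F_\mu=\Big\{f\in\mathrm{Hol}(\C^n):\ \|f\|^2=\int|f|^2\,d\mu<\infty\Big\}.
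\]
We write $\F_\varphi$ when $\mu$ has density $e^{-2\varphi}$. In all the cases below this
is a Hilbert space with a reproducing kernel $\bk_\lambda$. A sequence $\Lambda\subset\C^n$
is \emph{complete interpolating} if $f\mapsto(f(\lambda)/\|\bk_\lambda\|)_{\lambda\in\Lambda}$
is an isomorphism of $\F_\mu$ onto $\ell^2(\Lambda)$. Equivalently,
$\{\bk_\lambda/\|\bk_\lambda\|\}_{\lambda\in\Lambda}$ is a Riesz basis. The property is not
affected by an equivalent Hilbert renorming. The \emph{bounds} of $\Lambda$ are constants
$A,B>0$ such that
\begin{equation}\label{samp}
 A\|f\|^2\le\sum_{\lambda\in\Lambda}\frac{|f(\lambda)|^2}{\|\bk_\lambda\|^2}\le B\|f\|^2,
 \qquad f\in\F_\mu .
\end{equation}

\subsection{Spaces without complete interpolating sequences}

\begin{thm}\label{radial}
Let $n\ge2$ and let $\mu$ be a unitarily invariant measure on $\C^n$ with unbounded support
and finite moments. Then $\F_\mu$ has no complete interpolating sequence.
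\end{thm}

The assumptions on the support and the moments only make $\F_\mu$ an
infinite-dimensional Hilbert space. In particular, the weight $\alpha(\log^+|z|)^2$ of
\cite{BL,BDHK}, and every smaller radial weight of superlogarithmic growth, loses its
Riesz bases as soon as $n\ge2$.

For weights without symmetry, let $\omega=\ddb\log(1+|z|^2)$ be the Fubini--Study form.

\begin{thm}\label{curv}
Let $n\ge2$ and let $\varphi$ be a locally bounded plurisubharmonic function on $\C^n$ with
$\dim\F_\varphi=\infty$. Suppose that $\ddb\varphi\ge M\omega$ for a positive continuous
function $M$, and put $\kappa=\liminf_{|z|\to\infty}M(z)$. Then the bounds of every complete
interpolating sequence for $\F_\varphi$ satisfy
\[
 \frac BA\ge\frac{\kappa}{2n(n+1)} .
\]
In particular, there is no such sequence if $M(z)\to\infty$.
\end{thm}

The last statement applies whenever $\ddb\varphi\ge c\,\ddb|z|^2$, so it removes the upper
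bound from the non-existence theorem of \cite{GHOR}. It even allows the smallest eigenvalue
of the Levi form to decay, at any rate slower than $|z|^{-2}$. No finite value of $\kappa$
is an obstruction; see Example \ref{ex1}.

\subsection{Existence for multi-radial weights}
We call a weight \emph{multi-radial} if
\[
 \varphi(z)=\psi(\log|z_1|,\dots,\log|z_n|),\qquad \psi:\R^n\to\R\ \text{ convex},
\]
and $\F_\varphi$ contains the polynomials. Every plurisubharmonic function of
$|z_1|,\dots,|z_n|$ has this form off the coordinate hyperplanes. The monomials $z^m$,
$m\in\N^n$, are an orthogonal basis of $\F_\varphi$. Consider the following condition.

\begin{itemize}
\item[(S)] There is an integer $k_0\ge1$ such that
\[
 \|z^{m+k_0v}\|\,\|z^{m-k_0v}\|\ge2\|z^m\|^2
\]
whenever $v\in\Z^n\setminus\{0\}$ and $m\pm k_0v\in\N^n$.
\end{itemize}

\begin{thm}\label{exist}
Let $n\ge1$. If a multi-radial weight $\varphi$ satisfies {\rm(S)}, then $\F_\varphi$ has a
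complete interpolating sequence.
\end{thm}

For $n=1$, sufficient conditions of this type are due to Isaev and Yulmukhametov
\cite{IY1,IY2}. The theorem covers all weights that are small in the sense of \cite{BL},
in particular all those with $0\le D^2\psi\le C$.

\begin{cor}\label{small}
Let $\varphi$ be multi-radial and suppose that $\psi(t+y)+\psi(t-y)-2\psi(t)$ is bounded for
$t\in\R^n$, $|y|\le1$. Then $\F_\varphi$ has a complete interpolating sequence.
\end{cor}

\subsection{A criterion for regular weights}
Let $\R_+=[0,\infty)$. For $u\in C^2(\R^n_+)$ write $|v|_x^2=\langle D^2u(x)v,v\rangle$.
We call a multi-radial weight \emph{regular} if $\log\|z^m\|=u(m)+O(1)$, where $u$ is convex
and, for some $0<a<a'<1$ and all $x,y\in\R_+^n$, $v\in\R^n$,
\begin{gather}
 (1+\|D^2u(x)\|)\,|v|^2\lesssim(1+|x|)^{2a}\,|v|_x^2,\label{R1}\\
 |v|_y\asymp|v|_x\quad\text{if }|y-x|\le|x|^{a'}.\label{R2}
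\end{gather}

\begin{thm}\label{iff}
For a regular multi-radial weight $\varphi$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\F_\varphi$ has a complete interpolating sequence;
\item[(b)] $\inf\{|v|_x:\ x\in\R_+^n,\ v\in\Z^n\setminus\{0\}\}>0$;
\item[(c)] $\varphi$ satisfies {\rm(S)}.
\end{enumerate}
\end{thm}

Only integer vectors appear in (b), so the criterion is not a condition on the eigenvalues
of $D^2u$. Recall that $\theta$ is \emph{badly approximable} if
$\inf q|q\theta-p|>0$, the infimum being over integers $p$ and $q\ge1$.

\begin{cor}\label{dioph}
For $0<\theta<1$ consider the weight
\[
 \varphi_\theta(z)=\bigg|\log\frac{|z_1|}{|z_2|^\theta}\bigg|^{3}
 +\bigg|\log\frac{|z_2|}{|z_1|^\theta}\bigg|^{5/3}
\]
on $\C^2$. Then $\F_{\varphi_\theta}$ has a Riesz basis of normalized reproducing kernels if
and only if $\theta$ is badly approximable.
\end{cor}

Thus a basis exists for $\theta=1/\sqrt2$, but for no rational $\theta$ and for almost no
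real $\theta$. We do not claim that (S) is necessary for irregular weights, and we do not
describe all complete interpolating sequences.

Section \ref{s2} contains the preparatory lemmas. Theorems \ref{radial} and \ref{curv} are
proved in Section \ref{s3}. As in the one-variable arguments of \cite{S,OS}, we multiply a
Lagrange function by a linear factor and show that sampling survives a small change of the
weight. The second step is done here by division and a sum of squares identity, which
need no local estimates of the kernel. In Section \ref{s4} we prove Theorem \ref{exist} by
rounding the Legendre transform of $\psi$ to a piecewise linear function with coefficients
in a coarse lattice. Theorem \ref{iff} is proved in Section \ref{s5}, and the examples are
in Section \ref{s6}.

Throughout, $\N=\{0,1,2,\dots\}$, $x\cdot y=\sum x_jy_j$, and
$\Delta_vg(m)=g(m+v)+g(m-v)-2g(m)$. The symbols $\lesssim$ and $\asymp$ denote inequality
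and two-sided inequality up to constant factors.

\section{Preliminary results}\label{s2}

\subsection{Two algebraic lemmas}
The first lemma is an explicit case of the phenomenon found by Quillen \cite{Q}: a positive
Hermitian form becomes a sum of squares after multiplication by a power of the norm.

\begin{lem}\label{squares}
For every $l\ge1$ there are finitely many polynomials $P_i(Z,h)$, $Z,h\in\C^{n+1}$,
homogeneous of degree $l$ in $Z$ and linear in $h$, such that
\[
 \sum_i|P_i(Z,h)|^2=|Z|^{2l}|h|^2-\frac l{l+n}|Z|^{2l-2}|Z\cdot h|^2 .
\]
\end{lem}

\begin{proof}
Put $c_\alpha=|\alpha|!/\alpha!$ and $x_{\alpha,j}=\sqrt{c_\alpha}Z^\alpha h_j$ for
$|\alpha|=l$, $0\le j\le n$. Let $\mathbf e_j$ be the coordinate vectors. Then
$|Z|^{2l}|h|^2=\sum|x_{\alpha,j}|^2$ and
\[
 |Z|^{2l-2}|Z\cdot h|^2=\sum_{|\beta|=l-1}
 \bigg|\sum_{j=0}^n\Big(\frac{\beta_j+1}l\Big)^{1/2}x_{\beta+\mathbf e_j,j}\bigg|^2 .
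\]
Different $\beta$ involve disjoint sets of variables, and $\sum_j(\beta_j+1)/l=(l+n)/l$. By
the Cauchy--Schwarz inequality, the expression in the lemma is a positive semidefinite
Hermitian form in the $x_{\alpha,j}$. Hence it is a sum of squared moduli of linear forms in
them.
\end{proof}

The assumption $n\ge2$ enters the proof of Theorems \ref{radial} and \ref{curv} only through
the next lemma.

\begin{lem}\label{hartogs}
Let $n\ge2$ and let $E$ be a finite-dimensional space of entire functions on $\C^n$. The
entire functions $g$ such that $(z_1-\lambda_1)g\in E$ and $(z_2-\lambda_2)g\in E$ for some
$\lambda\in\C^n$ span a finite-dimensional space.
\end{lem}

\begin{proof}
The meromorphic functions form a vector space over the field of rational functions. Let
$\phi_1,\dots,\phi_r$ be a basis of the span of $E$ over this field. After dividing the
$\phi_i$ by a common denominator, we may assume that every element of $E$ is
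$\sum p_i\phi_i$ with polynomials $p_i$ of degree at most some fixed $d$. A function $g$ as
in the statement equals $\sum q_i\phi_i$, where $q_i$ is rational and both
$(z_1-\lambda_1)q_i$ and $(z_2-\lambda_2)q_i$ are polynomials of degree at most $d$. The two
linear factors are coprime, so $q_i$ is a polynomial of degree less than $d$.
\end{proof}

\subsection{Almost isometric division}
Put $Z=(1,z_1,\dots,z_n)$. For $l\in\N$ let $\F_l$ be the space of entire functions with
\[
 \|f\|_l^2=\int|f|^2|Z|^{-2l}\,d\mu<\infty,
\]
so that $\F_0=\F_\mu$. We use the same notation for the norm of vector functions. Given
$0<\eps<1$, we say that $\mu$ has \emph{property} $(D_\eps)$ if for every $l\ge0$ there are a
subspace $Y_l\subset\F_{l+1}$ of finite codimension and a linear map
$S_l:Y_l\to(\F_l)^{n+1}$ such that
\begin{equation}\label{div}
 Z\cdot S_lf=f,\qquad(1-\eps)\|S_lf\|_l^2\le\|f\|_{l+1}^2 .
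\end{equation}

\begin{lem}\label{divrad}
A measure $\mu$ as in Theorem \ref{radial} has property $(D_\eps)$ for every $\eps$.
\end{lem}

\begin{proof}
Let $Y_l$ consist of the functions whose homogeneous expansion $f=\sum f_k$ contains only
terms with $k\ge K$, where $K\ge1$. Put $S_lf=\sum_k(0,\nabla f_k)/k$. Euler's identity gives
$Z\cdot S_lf=f$. On the unit sphere the monomials are orthogonal, and the mean of
$|z^\alpha|^2$ is $(n-1)!\,\alpha!/(n-1+|\alpha|)!$. Hence the mean of $|\nabla f_k|^2$ is
$k(k+n-1)$ times that of $|f_k|^2$, and
\[
 \frac{\|f_k\|_{l+1}^2}{\|S_lf_k\|_l^2}=\frac k{k+n-1}\int\frac{|z|^2}{1+|z|^2}\,d\mu_k,
\]
where $\mu_k$ is the probability measure proportional to $|z|^{2k-2}|Z|^{-2l}\mu$. Since the
support of $\mu$ is unbounded, the $\mu_k$-measure of every ball tends to zero, and the
ratio tends to $1$. Terms of different degrees are orthogonal, so \eqref{div} holds for
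large $K$.
\end{proof}

The next lemma is close to Skoda's division theorem \cite{Sk}. We use H\"ormander's estimate
in the following form \cite{H,D}. Suppose that $\phi$ is plurisubharmonic on $\C^n$ and
$\ddb\phi\ge\Theta$, where $\Theta$ is a continuous positive $(1,1)$-form. Then for every
$\bar\partial$-closed $(0,1)$-form $\gamma$ with $\int|\gamma|_\Theta^2e^{-\phi}<\infty$ the
equation $\bar\partial g=\gamma$ has a solution with
$\int|g|^2e^{-\phi}\le\int|\gamma|^2_\Theta e^{-\phi}$.

\begin{lem}\label{divpsh}
If $\varphi$ is as in Theorem \ref{curv}, then the measure $\mu$ with density
$e^{-2\varphi}$ has property $(D_\eps)$ whenever $n/(2\kappa)<\eps<1$.
\end{lem}

\begin{proof}
The map $Th=Z\cdot h$ is a contraction from $(\F_l)^{n+1}$ to $\F_{l+1}$. Its adjoint is
$T^*f=P(\sigma f)$, where $\sigma=\bar Z/|Z|^2$ and $P$ is the orthogonal projection of
$L^2(|Z|^{-2l}\mu)$ onto $\F_l$, applied to each component.

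The holomorphic derivative of $Z/|Z|^2$ in a direction $\xi$ is $\xi^\perp/|Z|^2$, where
$\xi^\perp$ is the component of $(0,\xi)$ orthogonal to $Z$. Also
$|\xi|_\omega^2=|\xi^\perp|^2/|Z|^2$. Summing over an $\omega$-orthonormal basis, we get
$\sum_j|\bar\partial\sigma_j|_\omega^2=n/|Z|^2$. Apply H\"ormander's estimate with
$\phi=2\varphi+l\log|Z|^2$, $\Theta=2M\omega$ and $\gamma=f\bar\partial\sigma_j$. Since
$\|\sigma f\|_l=\|f\|_{l+1}$, it gives
\[
 \langle(I-TT^*)f,f\rangle=\|\sigma f-P(\sigma f)\|_l^2
 \le\int\frac n{2M}\,|f|^2|Z|^{-2l-2}\,d\mu .
\]
Outside a large ball $n/(2M)\le\eps'<\eps$, and by Montel's theorem the integral over the
ball is a compact quadratic form. So the spectral subspace of $I-TT^*$ corresponding to
$(\eps,1]$ has finite dimension. Let $Y_l$ be its orthogonal complement and put
$S_l=T^*(TT^*|_{Y_l})^{-1}$.
\end{proof}

\subsection{Multi-radial weights}\label{convex}
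Let $\varphi$ be multi-radial. We subtract $t_1+\dots+t_n$ from $\psi$ in order to absorb the
Jacobian. Then
\[
 \|z^m\|^2=(2\pi)^n\int_{\R^n}e^{2m\cdot t-2\psi(t)}\,dt .
\]
As the integral converges, the maximum $\psi^*(m)=\max_t(m\cdot t-\psi(t))$ is attained. Put
\[
 b_m(t)=\psi(t)-m\cdot t+\psi^*(m),\qquad V_m=\int e^{-2b_m}\,dt .
\]
Then $b_m$ is convex, $\min b_m=0$, and $\|z^m\|^2=(2\pi)^ne^{2\psi^*(m)}V_m$. We denote by
$E_m$ the mean with respect to the probability measure $V_m^{-1}e^{-2b_m}dt$.

If $b$ is convex and $b(t_0)=0$, then $b(t_0+s(t-t_0))\le sb(t)$ for $0<s\le1$. Therefore
\begin{equation}\label{dil}
 \int e^{-sb}\,dt\le s^{-n}\int e^{-b}\,dt,\qquad 0<s\le1 .
\end{equation}
In particular $E_me^{b_m}\le2^n$, and Jensen's inequality gives
\begin{equation}\label{mean}
 0\le E_mb_m\le n .
\end{equation}

\begin{lem}\label{count}
Suppose that {\rm(S)} holds.
\begin{enumerate}
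\item[(i)] There are $c,C>0$ such that $\Delta_{jv}\psi^*(m)\ge cj^2-C$ whenever $j\in\N$,
$v\in\Z^n\setminus\{0\}$ and $m\pm jv\in\N^n$.
\item[(ii)] Uniformly over all affine functions $\ell$ with $\ell\le\psi^*$ on $\N^n$,
\[
 \Card\{m\in\N^n:\ \psi^*(m)-\ell(m)\le h\}\lesssim(1+h)^{n/2},\qquad h\ge0 .
\]
In particular, $\sum_me^{-2b_m(t)}\lesssim1$ uniformly in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\psi^*$ and $U(m)=\log\|z^m\|$ are convex, so their second differences
$\Delta_{jv}$ increase with $j$. By (S),
\[
 \Delta_{qk_0v}U(m)=\sum_{|i|<q}(q-|i|)\,\Delta_{k_0v}U(m+ik_0v)\ge q^2\log2 .
\]
Hence (i) holds for $U$. Now suppose that $m\pm2jv\in\N^n$, and put
$D_0=\Delta_{jv}\psi^*(m)$, $D_\pm=\Delta_{jv}\psi^*(m\pm jv)$. From
$b_m+b_{m\pm2jv}=2b_{m\pm jv}+D_\pm$ we get $b_m\le2b_{m\pm jv}+D_\pm$. By \eqref{dil},
$V_m\ge2^{-n}e^{-2D_\pm}V_{m\pm jv}$. Consequently
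\[
 \Delta_{jv}U(m)=D_0+\frac12\log\frac{V_{m+jv}V_{m-jv}}{V_m^2}
 \le D_0+D_++D_-+n\le\Delta_{2jv}\psi^*(m)+n,
\]
which proves (i).

Suppose that two distinct points of the set in (ii) are congruent modulo $2j$. They can be
written as $m\pm jv$, and $\Delta_{jv}\psi^*(m)\le2h$ because $\psi^*(m)\ge\ell(m)$. By (i)
this is impossible for a suitable $j\asymp(1+h)^{1/2}$, so the set has at most $(2j)^n$
points. For the last assertion take $\ell(x)=x\cdot t-\psi(t)$.
\end{proof}

\section{Proof of the non-existence results}\label{s3}

By Lemmas \ref{divrad} and \ref{divpsh}, Theorems \ref{radial} and \ref{curv} follow from the
next statement. (In Theorem \ref{curv} there is nothing to prove if $\kappa\le n$, since
$B\ge A$.)

\begin{prop}\label{core}
Let $n\ge2$ and $\dim\F_\mu=\infty$, and let $\mu$ have property $(D_\eps)$ with $\eps\le1/2$.
Then the bounds of every complete interpolating sequence satisfy $A/B\le4(n+1)\eps$.
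\end{prop}

\begin{proof}
Let $\Lambda$ be such a sequence and put $\nu=\sum_\Lambda\|\bk_\lambda\|^{-2}\delta_\lambda$.
We first show that for every $l$ there is a subspace $X_l\subset\F_l$ of finite codimension
such that
\begin{equation}\label{carl}
 \int|f|^2|Z|^{-2l}\,d\nu\le B(1-\eps)^{-l}\|f\|_l^2,\qquad f\in X_l .
\end{equation}
For $l=0$ this is \eqref{samp}. Given $X_l$, put
$X_{l+1}=\{f\in Y_l:S_lf\in(X_l)^{n+1}\}$. Since $|f|\le|Z||S_lf|$, the estimate for $l+1$
follows from the estimate for $l$ and \eqref{div}.

Fix $l=\lfloor1/\eps\rfloor$ and put $\theta=l/(l+n)$. Then $(1-\eps)^{-l}\le4$ and
$1-\theta\le n\eps$. Let $P_i$ be the polynomials of Lemma \ref{squares}. If
$h\in(\F_0)^{n+1}$, then $P_i(Z,h)\in\F_l$.

Let $E=\{f\in\F_1:f|_\Lambda=0\}$. For $\lambda\in\Lambda$, let $g_\lambda\in\F_0$ be equal to
$1$ at $\lambda$ and to $0$ on the rest of $\Lambda$. These are infinitely many linearly
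independent functions, and $(z_j-\lambda_j)g_\lambda\in E$ for all $j$. By Lemma
\ref{hartogs}, $\dim E=\infty$. Hence there is a nonzero $f\in E\cap Y_0$ such that $h=S_0f$
satisfies the finitely many linear conditions $P_i(Z,h)\in X_l$.

Apply \eqref{carl} to each $P_i(Z,h)$ and add the inequalities. As $Z\cdot h=f$, we obtain
\[
 \int\Big(|h|^2-\theta\frac{|f|^2}{|Z|^2}\Big)\,d\nu
 \le4B\big(\|h\|_0^2-\theta\|f\|_1^2\big).
\]
Since $f$ vanishes on $\Lambda$, the left side is at least $A\|h\|_0^2$. By \eqref{div}, the
right side is at most $4B(1-\theta(1-\eps))\|h\|_0^2\le4B(n+1)\eps\|h\|_0^2$.
\end{proof}

\section{Construction of complete interpolating sequences}\label{s4}

In this section we prove Theorem \ref{exist}, with the notation of Section \ref{convex}. Let
$L$ be a large parameter. All constants are independent of $L$. We shall split $\N^n$ into
finite blocks and choose for each block as many points as it has elements. The evaluation
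matrix will be block triangular up to an error which is exponentially small in $L$, while
all other bounds will be polynomial in $L$.

We need Khinchin's flatness theorem \cite[Chapter VII, \S8]{B}. It says that there is a
constant $w_n$ such that every convex body $K\subset\R^n$ disjoint from $L\Z^n$ has width
$\max_Kv\cdot y-\min_Kv\cdot y\le w_nL$ in some direction $v\in\Z^n\setminus\{0\}$.

\subsection{Rounding the Legendre transform}
Let $\cL$ be the set of affine functions $\ell(x)=x\cdot y+\gamma$, with $y\in L\Z^n$ and
$\gamma\in L\Z$, such that $\ell\le\psi^*$ on $\N^n$. Put
\[
 \psi_L^*(m)=\max_{\ell\in\cL}\ell(m)\in L\Z,\qquad m\in\N^n .
\]

\begin{lem}\label{round}
We have $\psi^*-CL^2\le\psi^*_L\le\psi^*$ on $\N^n$.
\end{lem}

\begin{proof}
Fix $m$. For large $H$ consider the closed convex set
\[
 K=\{y\in\R^n:\ (k-m)\cdot y\le\psi^*(k)-\psi^*(m)+H\ \text{ for all }k\in\N^n\}.
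\]
It contains $\{b_m\le H\}$, and so it has interior points. We claim that its width in every
direction $v\in\Z^n\setminus\{0\}$ is $\gtrsim\sqrt H$. Let $j=\lceil\sqrt H\rceil$ and let
$y^0$ be a zero of $b_m$.

Suppose first that $m\pm jv\in\N^n$. Let $y^\pm$ be zeros of $b_{m\pm jv}$, and put
$W=v\cdot(y^+-y^-)$. Then
\[
 0\le b_m(y^+)+b_m(y^-)=jW-\Delta_{jv}\psi^*(m).
\]
Hence $b_m(y^\pm)\le jW$, and $W\gtrsim\sqrt H$ by Lemma \ref{count}(i). With
$\tau=\min(1,H/(jW))$, the points $y^0+\tau(y^\pm-y^0)$ lie in $\{b_m\le H\}$. The width is
therefore at least $\tau W=\min(W,H/j)\gtrsim\sqrt H$.

Otherwise $m_i<j|v_i|$ for some $i$. Put $y=y^0-H(j|v_i|)^{-1}\mathbf e_i$. For $k\in\N^n$ we
have $(k-m)\cdot(y-y^0)\le Hm_i/(j|v_i|)\le H$ and $(k-m)\cdot y^0\le\psi^*(k)-\psi^*(m)$.
Thus $y\in K$, and $|v\cdot(y-y^0)|=H/j$. The claim is proved.

Any ball inside $K$ already has the claimed width for all but finitely many $v$. So the
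claim also holds for some convex body contained in $K$. By the flatness theorem, $K$
contains a point $y\in L\Z^n$ if $H=C_1L^2$ with $C_1$ large. The function
$\psi^*(m)-H+(x-m)\cdot y$ does not exceed $\psi^*$ on $\N^n$. Lowering it by less than $L$,
we get an element of $\cL$.
\end{proof}

\subsection{Faces and blocks}
For $m\in\N^n$ put
\[
 \cL(m)=\{\ell\in\cL:\ell(m)=\psi_L^*(m)\},\qquad
 F(m)=\{k\in\N^n:\ell(k)=\psi_L^*(k)\text{ for all }\ell\in\cL(m)\}.
\]
We call the sets $F(m)$ \emph{faces}. Clearly $m\in F(m)$, and $\Card F(m)\lesssim L^n$ by
Lemmas \ref{count}(ii) and \ref{round}. The \emph{blocks} $\cB_F=\{m:F(m)=F\}\subset F$ form a
partition of $\N^n$. The dimension of a set means that of its affine hull.

\begin{lem}\label{faces}
{\rm(i)} If $k\in F(m)$, then either $F(k)=F(m)$ or $\dim F(k)<\dim F(m)$.

{\rm(ii)} For every face $F$ there is an affine function $\ell_F$ such that
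$G_F=\psi_L^*-\ell_F$ vanishes on $F$ and is at least $L/(n+1)$ on $\N^n\setminus F$.
Moreover,
\begin{equation}\label{G}
 \sum_{k\in\N^n}e^{-G_F(k)/4}\lesssim L^n .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\psi_L^*$ agrees with an affine function $\ell_0$ on a set $E\subset\N^n$, and
let $\ell\in\cL$. Then $E\cap\{\ell=\psi_L^*\}=E\cap\{\ell=\ell_0\}$ is either $E$ or a set of
smaller dimension. If $k\in F(m)$, then $\cL(k)\supset\cL(m)$ and $F(k)\subset F(m)$, so this
observation gives (i).

Let $F=F(m)$ and $\ell_0\in\cL(m)$. Starting from the set $\{\ell_0=\psi_L^*\}$ and applying
the observation at most $n$ times, we find $\ell_1,\dots,\ell_n\in\cL(m)$, not necessarily
distinct, such that $F=\bigcap_{i=0}^n\{\ell_i=\psi_L^*\}$. Let $\ell_F$ be the average of
$\ell_0,\dots,\ell_n$. Each $\psi_L^*-\ell_i$ takes values in $L\N$, which gives the first part
of (ii). Finally $G_F\ge\max(0,\psi^*-\ell_F-CL^2)$, and \eqref{G} follows from Lemma
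\ref{count}(ii).
\end{proof}

\subsection{The tori}
By Lemma \ref{round} we may renorm $\F_\varphi$ so that the functions
\[
 e_k(z)=e^{-\psi_L^*(k)}V_k^{-1/2}z^k,\qquad k\in\N^n,
\]
are an orthonormal basis. The constants of this renorming depend on $L$, but they play no
role below. Let $s=L^{-2}$, let $c_m=E_mt\in\R^n$, and put
\[
 t_m=(1-s)\nabla\ell_{F(m)}+sc_m,\qquad
 T_m=\{\lambda\in\C^n:(\log|\lambda_1|,\dots,\log|\lambda_n|)=t_m\}.
\]
For $\lambda\in T_m$ we have $|e_k(\lambda)/e_m(\lambda)|=\alpha(m,k)$, where
\[
 \alpha(m,k)=e^{-\beta(m,k)}\Big(\frac{V_m}{V_k}\Big)^{1/2},\qquad
 \beta(m,k)=\psi_L^*(k)-\psi_L^*(m)-(k-m)\cdot t_m .
\]

\begin{lem}\label{schur}
The matrix $[\alpha(m,k)]$ has norm $\lesssim L^{3n/2}$ on $\ell^2(\N^n)$. Its part consisting
of the entries with $k\notin F(m)$ has norm $\lesssim L^{3n/2}e^{-L/(8n+8)}$.
\end{lem}

\begin{proof}
We have $\psi^*(k)-\psi^*(m)-(k-m)\cdot c_m=E_m(b_k-b_m)$. By Lemma \ref{round} and
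\eqref{mean},
\[
 \beta(m,k)=(1-s)G_{F(m)}(k)+sE_mb_k+O(1),
\]
and the first two terms on the right are non-negative. Lemma \ref{faces}(ii) therefore gives
\[
 \sum_ke^{-\beta(m,k)}\lesssim L^n,\qquad
 \sum_{k\notin F(m)}e^{-\beta(m,k)}\lesssim L^ne^{-L/(4n+4)} .
\]
For the columns we use in turn Jensen's inequality, Lemma \ref{count}(ii) and \eqref{dil}:
\[
 \sum_mV_me^{-\beta(m,k)}\lesssim\sum_mV_me^{-sE_mb_k}
 \le\int\sum_me^{-2b_m}e^{-sb_k}\,dt\lesssim\int e^{-sb_k}\,dt\lesssim L^{2n}V_k .
\]
Both assertions now follow from Schur's test with the weights $V_m^{1/2}$.
\end{proof}

\subsection{The points}
We select the points by maximizing a determinant, as for Fekete points. Fix a block $\cB$ and
consider the compact family of vectors
\[
 \mathbf a(m,\lambda)=\big(e_k(\lambda)/e_m(\lambda)\big)_{k\in\cB}\in\C^{\cB},
 \qquad m\in\cB,\ \lambda\in T_m .
\]
The average of $\mathbf a(m,\lambda)$ over $T_m$ is the $m$-th coordinate vector, so the family
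spans $\C^\cB$. Choose pairs $(m_i,\lambda_i)$, indexed by $i\in\cB$, for which the determinant
with rows $\mathbf a(m_i,\lambda_i)$ has the largest modulus. (From here on $m_i$ and
$\lambda_i$ denote these multi-indices and points, not coordinates.) By Cramer's rule, every
vector of the family is a combination of the chosen ones with coefficients of modulus at most
$1$. By averaging, the same is true of the coordinate vectors. Thus the inverse of the chosen
matrix has entries of modulus at most $1$, and its norm is at most $\Card\cB\lesssim L^n$.

We do this for every block and form the matrix
\[
 Q=\big[e_k(\lambda_i)/e_{m_i}(\lambda_i)\big]_{i,k\in\N^n}=Q_0+Q_1+Q_2 .
\]
Here $Q_0$ contains the entries with $F(k)=F(i)$, $Q_1$ the remaining entries with
$k\in F(i)$, and $Q_2$ those with $k\notin F(i)$. We have $|Q_{ik}|=\alpha(m_i,k)$ and
$F(m_i)=F(i)$, and each $m$ occurs at most $CL^n$ times among the $m_i$. By Lemma \ref{schur}
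and the choice of the points,
\[
 \|Q_0\|+\|Q_1\|\lesssim L^{2n},\qquad\|Q_0^{-1}\|\lesssim L^n,\qquad
 \|Q_2\|\lesssim L^{2n}e^{-L/(8n+8)} .
\]
The matrix $Q_0$ is block diagonal. By Lemma \ref{faces}(i), an entry $(i,k)$ of $Q_1$ can be
nonzero only if $\dim F(k)<\dim F(i)$. Hence $(Q_0^{-1}Q_1)^{n+1}=0$, and $Q_0+Q_1$ has an
inverse of norm $\lesssim L^{n+3n^2}$. For large $L$ it follows that $Q$ is invertible on
$\ell^2(\N^n)$.

The matrix $Q$ sends the coefficients of $f=\sum f_ke_k$ to the sequence
$(f(\lambda_i)/e_{m_i}(\lambda_i))_i$. Moreover,
\[
 1\le\frac{\|\bk_{\lambda_i}\|^2}{|e_{m_i}(\lambda_i)|^2}=\sum_k|Q_{ik}|^2\le\|Q\|^2 .
\]
So the points $\lambda_i$ are distinct and form a complete interpolating sequence. This proves
Theorem \ref{exist}.\qed

\begin{proof}[Proof of Corollary \ref{small}]
Writing $\Delta_y\psi$ as a sum of second differences with steps of length at most $1$, we get
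$\Delta_y\psi\le C(1+|y|^2)$ for all $y$. Replace $t$ by $t\pm y$ in the integrals for
$\|z^{m\pm v}\|^2$ and apply the Cauchy--Schwarz inequality. This gives
\[
 \|z^{m+v}\|\,\|z^{m-v}\|\ge e^{2v\cdot y-C(1+|y|^2)}\|z^m\|^2 .
\]
For $y=v/C$ the exponent is $|v|^2/C-C$, and (S) follows.
\end{proof}

\section{Proof of the criterion for regular weights}\label{s5}

If (b) holds, then $\Delta_{kv}u(m)\gtrsim k^2$, which implies (c). The implication
(c)$\Rightarrow$(a) is Theorem \ref{exist}. It remains to show that (a) implies (b).

We renorm the space so that the functions $e_m=e^{-u(m)}z^m$ are orthonormal. Let $\Lambda$ be
a complete interpolating sequence and let $R:\F_\varphi\to\ell^2(\Lambda)$ be the corresponding
isomorphism. Its matrix is $R_{\lambda m}=e_m(\lambda)/\|\bk_\lambda\|$. Suppose that (b) fails.
Fix exponents $a<a_1<a_2<a'$ and an integer $l\ge16\|R\|\|R^{-1}\|$.

By \eqref{R1}, there are points $x'\to\infty$ and nonzero integer vectors $v'$ with
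$|v'|_{x'}\to0$. Put $\rho=|x'|^{a_2}$. Choose $x\in\N^n$ with $|x-x'|\lesssim\rho$ such that the
ball $\Omega=\{y:|y-x|\le4\rho\}$ lies in $\R_+^n$. By \eqref{R2}, a suitable integer multiple
$v$ of $v'$ satisfies
\begin{equation}\label{short}
 \eta\le|v|_y^2\le l^{-2},\qquad y\in\Omega,
\end{equation}
with $\eta>0$ independent of $x$. By \eqref{R1}, $|v|\lesssim|x|^a=o(\rho)$. Below, $o(1)$ refers
to $x\to\infty$ along this sequence, with $l$ fixed.

\subsection{Localization of the matrix}
For $\lambda\in\Lambda$ let $k(\lambda)$ be an index $k$ at which $|e_k(\lambda)|$ is largest (the
central index of Wiman--Valiron theory). Call $m,k\in\N^n$ \emph{far apart} if
$|m-k|\ge(|m|+|k|)^{a_1}$. Let $R'$ be the part of the matrix $R$ in which $m$ and $k(\lambda)$ are
far apart.

\begin{lem}\label{HS}
The operator $R'$ is Hilbert--Schmidt.
\end{lem}

\begin{proof}
Let $k=k(\lambda)$. Write $m+k=p+q$ with $p,q\in\N^n$ and $|p-q|\le\sqrt n$, and put
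$\Gamma(m,k)=u(m)+u(k)-u(p)-u(q)$. Then
\[
 |e_m(\lambda)e_k(\lambda)|=e^{-\Gamma(m,k)}|e_p(\lambda)e_q(\lambda)|
 \le e^{-\Gamma(m,k)}|e_k(\lambda)|^2 .
\]
Hence
\[
 \sum_{\lambda:\,k(\lambda)=k}|R_{\lambda m}|^2\le e^{-2\Gamma(m,k)}\|Re_k\|^2
 \le e^{-2\Gamma(m,k)}\|R\|^2 .
\]
Suppose that $m$ and $k$ are far apart and that $y=(m+k)/2$ is large. By \eqref{R2},
$u(p)+u(q)-2u(y)\lesssim\|D^2u(y)\|$. By convexity, $u(m)+u(k)-2u(y)$ is at least the second
difference of $u$ at $y$ in the direction of $m-k$ with step length
$\min(|m-k|/2,|y|^{a'})\gtrsim|y|^{a_1}$. By \eqref{R1} and \eqref{R2}, it is therefore
$\gtrsim|y|^{2(a_1-a)}(1+\|D^2u(y)\|)$. Thus $\Gamma(m,k)\gtrsim(|m|+|k|)^{2(a_1-a)}$ for all but
finitely many pairs that are far apart, and the sum over these pairs converges.
\end{proof}

\begin{lem}\label{lagr}
There are $\lambda_0\in\Lambda$ and a linear combination $g_0$ of the $e_m$ with $|m-x|\le\rho$
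such that $\|Rg_0-\delta_{\lambda_0}\|=o(1)$.
\end{lem}

\begin{proof}
Put $r=(4|x|)^{a_1}=o(\rho)$. If one of $m,k$ lies in $\Omega$ and $|m-k|\ge r$, then $m$ and $k$
are far apart. By Lemma \ref{HS}, the entries of $R'$ with $m\in\Omega$ or $k(\lambda)\in\Omega$
form a matrix of Hilbert--Schmidt norm $o(1)$. Since $\|Re_x\|\ge\|R^{-1}\|^{-1}$, there is
$\lambda_0$ with $|k(\lambda_0)-x|<r$.

Let $g=R^{-1}\delta_{\lambda_0}$. For $s\in[\rho/2,\rho]$ write $g=g_0+g_1+g_2$, where the three
terms contain the monomials with
\[
 |m-x|\le s-r,\qquad s-r<|m-x|<s+r,\qquad|m-x|\ge s+r,
\]
respectively. As $\rho/r\to\infty$ and $\|g\|\le\|R^{-1}\|$, we can choose $s$ so that
$\|g_1\|=o(1)$. At the points with $|k(\lambda)-x|\le s$ we have
$Rg_0-\delta_{\lambda_0}=-Rg_1-R'g_2$. At the other points $Rg_0-\delta_{\lambda_0}=R'g_0$. Both
parts have norm $o(1)$.
\end{proof}

\subsection{A weighted sampling inequality}
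The monomials $e_m$ with $|m-x|\le3\rho$ vanish on the coordinate hyperplanes. We shall only
evaluate combinations of these monomials, so we may ignore the points of $\Lambda$ on those
hyperplanes. The point $\lambda_0$ is not one of them, because $g_0(\lambda_0)\ne0$. Put
$h(z)=z^v/\lambda_0^v$. Then $he_m=w_me_{m+v}$, where
\[
 |w_m|=e^{\tau(m)},\qquad\tau(m)=u(m+v)-u(m)-\log|\lambda_0^v| .
\]
By \eqref{short},
\begin{equation}\label{tau}
 \eta\le\tau(m)-\tau(m-v)\le l^{-2},\qquad|m-x|\le3\rho .
\end{equation}
Let $X$ be the span of the $e_m$ with $|m-x|\le2\rho$. For these $m$, the function $h^{\pm l}e_m$
is a multiple of $e_{m\pm lv}$, and \eqref{tau} gives
\begin{equation}\label{shift}
 \|h^{\pm l}e_m\|\le e^{1\pm l\tau(m)} .
\end{equation}
Define $D$ on $X$ by $De_m=\max(1,e^{\tau(m)})e_m$, and let $N$ be the operator of multiplication
by $\max(1,|h(\lambda)|)$ on sequences. The next lemma is proved by the argument of Shneiberg's
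stability theorem \cite{Sh}.

\begin{lem}\label{wsamp}
For $f\in X$ we have $\|D^{-1}f\|\le2\|R^{-1}\|\,\|N^{-1}Rf\|$.
\end{lem}

\begin{proof}
Consider $\Phi(\zeta)=N^{-\zeta}RD^\zeta:X\to\ell^2(\Lambda)$. Since $N^l\le1+|h|^l$, estimate
\eqref{shift} gives
\[
 \|\Phi(-l)f\|\le\|RD^{-l}f\|+\|R(h^lD^{-l}f)\|\le4\|R\|\|f\| .
\]
Next write $f=f_-+f_+$, where $f_+$ contains the monomials with $\tau(m)>0$. Since
$N^{-l}\le\min(1,|h|^{-l})$,
\[
 \|\Phi(l)f\|\le\|Rf_-\|+\|R(h^{-l}D^lf_+)\|\le4\|R\|\|f\| .
\]
The space $X$ has finite dimension and $N\ge1$. So $\Phi$ is bounded and continuous on the strip
$|\mathrm{Re}\,\zeta|\le l$ and analytic inside it. Imaginary powers of $N$ and $D$ are unitary,
and the three lines theorem gives $\|\Phi\|\le4\|R\|$ on the strip. By the Schwarz lemma,
\[
 \|\Phi(1)-\Phi(0)\|\le\frac{8\|R\|}l\le\frac1{2\|R^{-1}\|}.
\]
As $\Phi(0)=R|_X$, the operator $\Phi(1)$ is bounded below by $(2\|R^{-1}\|)^{-1}$. Apply this to
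$D^{-1}f$.
\end{proof}

\subsection{End of the proof}
Take $f=(h-1)g_0\in X$. Since $h(\lambda_0)=1$, we have
\[
 N^{-1}Rf=N^{-1}(h-1)(Rg_0-\delta_{\lambda_0}).
\]
Lemmas \ref{lagr} and \ref{wsamp} show that $\|D^{-1}f\|=o(1)$. Write $g_0=\sum c_me_m$ and
$D^{-1}f=\sum d_me_m$, so that
\[
 d_m=\min(1,e^{-\tau(m)})\,(w_{m-v}c_{m-v}-c_m).
\]
Let $c_m\ne0$. By \eqref{tau},
\begin{alignat*}{2}
 |c_m|&\le|d_m|+e^{-\eta}|c_{m-v}|&\qquad&\text{if }\tau(m)\le0,\\
 |c_m|&\le e\,|d_{m+v}|+e^{-\tau(m)}|c_{m+v}|&&\text{if }\tau(m)>0 .
\end{alignat*}
In the first case $\tau(m-v)\le0$, and in the second case $\tau(m+v)\ge\eta$. So we can iterate
the same inequality until we reach a zero coefficient, gaining a factor $e^{-\eta}$ at each step
after the first. We obtain
\[
 |c_m|\le e^{1+2\eta}\sum_{j\in\Z}e^{-\eta|j|}|d_{m+jv}| .
\]
Hence $\|g_0\|\le C(\eta)\|D^{-1}f\|=o(1)$. This contradicts $\|Rg_0\|\to1$, and Theorem
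\ref{iff} is proved.\qed

\section{Examples}\label{s6}

\begin{exam}\label{ex1}
Let $\varphi(z)=\alpha\sum_j\log^2(e+|z_j|^2)$, $\alpha>0$. The function $\psi$ has bounded
Hessian, so $\F_\varphi$ has a complete interpolating sequence by Corollary \ref{small}. (Up to
an equivalent norm, $\F_\varphi$ is a tensor power of a space considered in \cite{BDHK}.) On the
other hand,
\[
 \frac{\partial^2\varphi}{\partial z_j\partial\bar z_j}
 =2\alpha\,\frac{|z_j|^2+e\log(e+|z_j|^2)}{(e+|z_j|^2)^2}\ge\frac{2\alpha}{e(1+|z|^2)},
\]
and so $\ddb\varphi\ge(2\alpha/e)\,\omega$. Thus the condition $M\to\infty$ in Theorem \ref{curv}
cannot be replaced by a lower bound on $M$, however large. The weight $\alpha\log^2(e+|z|^2)$ is
comparable to $\varphi$, but for $n\ge2$ its space has no complete interpolating sequence, by
Theorem \ref{radial}.
\end{exam}

In the next two examples we use Laplace's estimate. For $\beta>1$, $\beta'=\beta/(\beta-1)$ and
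$\xi\in\R^d$ with $|\xi|\ge1$,
\begin{equation}\label{laplace}
 \log\int_{\R^d}e^{2\xi\cdot t-2|t|^\beta}\,dt
 =2c_\beta|\xi|^{\beta'}+\frac d2(\beta'-2)\log|\xi|+O(1),\qquad c_\beta>0 .
\end{equation}
We write $\mathbf 1=(1,\dots,1)$.

\begin{exam}
Let $\varphi(z)=\big(\sum_j\log^2|z_j|\big)^{\beta/2}$ with $\beta>1$. Then $\F_\varphi$ has a
complete interpolating sequence if and only if $\beta\le2$, exactly as in \cite{BL} for $n=1$.

For $\beta\le2$ this follows from Corollary \ref{small}. For $\beta>2$, by \eqref{laplace} we can
take
\[
 u(x)=c_\beta|x+\mathbf 1|^{\beta'}+\frac n4(\beta'-2)\log(K+|x+\mathbf 1|).
\]
If the constant $K$ is large, then $|v|_x^2\asymp(1+|x|)^{\beta'-2}|v|^2$. Since $1<\beta'<2$, the
weight is regular with $a=1/2$, and condition (b) of Theorem \ref{iff} fails.
\end{exam}

\begin{exam}[Proof of Corollary \ref{dioph}]
Here $\psi(t)=|s_1|^3+|s_2|^{5/3}$, where $s_1=t_1-\theta t_2$ and $s_2=t_2-\theta t_1$. We have
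$x\cdot t=\xi_1(x)s_1+\xi_2(x)s_2$ with
\[
 \xi_1(x)=\frac{x_1+\theta x_2}{1-\theta^2},\qquad\xi_2(x)=\frac{\theta x_1+x_2}{1-\theta^2}.
\]
Hence $\|z^m\|^2$ is a constant times the product of two integrals of the form \eqref{laplace},
with $d=1$, $\xi=\xi_j(m+\mathbf 1)\asymp1+|m|$, and $\beta'=3/2$, $5/2$. The logarithmic terms
cancel up to $O(1)$, so we can take
\[
 u(x)=c_3\,\xi_1(x+\mathbf 1)^{3/2}+c_{5/3}\,\xi_2(x+\mathbf 1)^{5/2}.
\]
Then
\[
 |v|_x^2\asymp T^{-1}\xi_1(v)^2+T\,\xi_2(v)^2,\qquad T=(1+|x|)^{1/2}\in[1,\infty),
\]
and the weight is regular with $a=1/2$.

Let $v\in\Z^2\setminus\{0\}$. If $|\xi_1(v)|<|\xi_2(v)|$, then $|\xi_2(v)|\asymp|v|\ge1$, so that
both $|v|_x$ and $|v||\xi_2(v)|$ are bounded below. If $|\xi_1(v)|\ge|\xi_2(v)|$, then
$|\xi_1(v)|\asymp|v|$, and the infimum of $|v|_x^2$ over $x$ is comparable to
$|\xi_1(v)\xi_2(v)|\asymp|v||\xi_2(v)|$. Thus condition (b) of Theorem \ref{iff} is equivalent to
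\[
 \inf_{v\in\Z^2\setminus\{0\}}|v|\,|\theta v_1+v_2|>0,
\]
which says that $\theta$ is badly approximable.
\end{exam}

\end{document}
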